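\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\spa}{Spa}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem{introprop}[introthm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the Hebbarkeitssätze for pseudorigid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

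\begin{document}
\baselineskip=15pt

\begin{abstract}
We give a short proof of Lourenço's two Riemann extension theorems for normal pseudorigid spaces. Both follow from one elementary estimate, which compares the domain $gY=t^n$ with its degeneration $gY=0$. The rigid analytic case is not assumed, and the argument is the same in every characteristic and for every residue field.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A holomorphic function on a normal complex space extends across an analytic subset of codimension at least $2$, and also across one of codimension $1$ if it is bounded. These are Riemann's second and first Hebbarkeitssatz. For rigid spaces they are due to Bartenwerfer \cite{Bar} and Lütkebohmert \cite{Luet}. Lourenço \cite{Lou} carried them over to pseudorigid spaces (cf.\ also \cite{JN17}), a class of analytic adic spaces over a complete discrete valuation ring $\oh_K$ which need not have a ground field. The purpose of this note is to give a simpler proof of his theorem.

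\begin{introthm}[Lourenço]\label{main}
For a Zariski closed subset $Z$ of a normal pseudorigid space $X$ over $\oh_K$, restriction of functions gives the following isomorphisms.
\begin{description}[style=unboxed, leftmargin=0.2cm]
\item[First Hebbarkeitssatz] $\oh_X^+(X)\cong\oh_X^+(X\setminus Z)$ whenever $\codim_X Z\geq 1$.
\item[Second Hebbarkeitssatz] $\oh_X(X)\cong\oh_X(X\setminus Z)$ whenever $\codim_X Z\geq 2$.
\end{description}
\end{introthm}

The proof in \cite{Lou} starts from the rigid case. It lifts a Noether normalisation from the special fibre and transfers the statements along the resulting finite map. The first Hebbarkeitssatz further requires traces and the different, generically étale normalisations, a version of the reduced fibre theorem, and descent from a perfect residue field. An alternative mentioned there combines Noether normalisation with the formal methods of \cite[Section 7.3]{deJong}. We need none of these tools. Besides textbook commutative algebra, our only inputs are the basic properties of rational localisations and the excellence of the rings of definition, as stated in Proposition \ref{facts}.

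Here is the idea. Let $X=\spa A$, let $t\in A$ be a topologically nilpotent unit and let $g\in A$ be a nonzerodivisor. The complement of $V(g)$ is exhausted by the domains $\{\abs{t^n}\leq\abs{g}\}$. As $n$ grows, their rings of functions $A_n$ approach a limit:
$$A_n=A\langle Y\rangle/(gY-t^n),\qquad A_\infty=A\langle Y\rangle/(gY).$$
The limit describes $X$ with a family of discs attached along $V(g)$, and its norm can be read off from the coefficients of a series. If $\nm{\cdot}_n$ and $\nm{\cdot}_\infty$ denote the two residue seminorms on $A\langle Y\rangle$, the ultrametric inequality gives the following.

\begin{introprop}\label{introcomp}
There is a constant $c$ such that, for all $n>c$ and all $P\in A\langle Y\rangle$, the numbers $\nm{P}_n$ and $\nm{P}_\infty$ are equal as soon as one of them exceeds $2^{c-n}\nm{P}$.
\end{introprop}

Thus the size of a principal part along $V(g)$ is measured by its coefficients modulo $g$. These can be tested away from a subset of codimension $2$, which gives the second Hebbarkeitssatz. For the first, we may then assume that $Z=V(g)$ with $A/gA$ reduced. In that case $A_\infty$ is reduced, so its powerbounded elements are bounded, and Proposition \ref{introcomp} turns this into a bound for the powerbounded elements of $A_n$ which is \emph{independent of $n$}. This takes the place of Cauchy's inequality, and one concludes as on the punctured disc.

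Several ingredients have earlier sources. The tower $(A_n)$ appears in the perfectoid Hebbarkeitssätze of Scholze \cite[Proposition II.3.2]{Sch}, André \cite{And} and Bhatt \cite[Theorem 4.2]{Bha}, and without completion in \cite[Theorem 4.14]{NS}. Bhatt's proof is the closest to ours: it studies the explicit presentations modulo powers of $t$, and uses that the transition maps multiply $Y$ by a power of $t$. Proposition \ref{introcomp} is an instance of the familiar stability of Artin--Rees estimates under small perturbations, cf.\ \cite{CdJ}. Discarding a subset of codimension $2$ in order to improve a divisor is also a classical step. Over a field one usually goes on to make everything smooth and to apply a tubular neighbourhood theorem such as Kiehl's \cite[Theorem 1.18]{Kie}. This is done in Ducros's work on meromorphic extension \cite{Duc}, and in Shao's recent strengthening of the first Hebbarkeitssatz over perfectoid fields \cite{Sha}. What we have not found in the literature is the use of $A_\infty$ as a substitute for the tubular neighbourhood. It requires neither smoothness nor a ground field.

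\subsection*{Outline}
Section 2 recalls the definitions and sets up the norms. Section 3 proves Proposition \ref{introcomp}, and Section 4 deduces Theorem \ref{main}. For the consequences of the theorem for formal schemes, see \cite[Section 6]{Lou}.

\subsection*{Notation}
Throughout, $\oh_K$ is a complete discrete valuation ring, with no condition on its characteristic or its residue field. For a complete Tate ring $A$, we write $A^\circ$ for its ring of powerbounded elements and $\spa A$ for $\spa(A,A^\circ)$. The vanishing locus in $\spa A$ of an ideal $I$ is $V(I)$. The unit ideal has infinite height.

\section{Pseudorigid spaces}

In this section, we collect the foundational material that will be used. None of it is new.

\begin{defn}
A complete Tate $\oh_K$-algebra $A$ is \emph{pseudoaffinoid} if it has a ring of definition $R$ which is formally of finite type over $\oh_K$, that is, a topological quotient of some $\oh_K[[T_1,\dots,T_r]]\langle S_1,\dots,S_s\rangle$. An adic space over $\oh_K$ is \emph{pseudorigid} if it is covered by open subsets $\spa A$ with $A$ pseudoaffinoid.
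\end{defn}

\begin{prop}\label{facts}
Let $A$ and $R$ be as above and put $X=\spa A$.
\begin{enumerate}
\item The ring $R$ is excellent and all ideals $I\subseteq A$ are closed. The algebras $A\langle Y\rangle$ and $A/I$ are pseudoaffinoid, with rings of definition $R\langle Y\rangle$ and $R/(I\cap R)$ formally of finite type.
\item If $U\subseteq X$ is rational, then $B=\oh_X(U)$ is pseudoaffinoid and flat over $A$, and $\oh_X^+(U)=B^\circ$. If $A$ is reduced, so is $B$.
\item A maximal ideal $\mf\subseteq A$ is the support of a unique point $x\in X$, and $A_\mf\to\oh_{X,x}$ induces an isomorphism on completions.
\end{enumerate}
\end{prop}

Excellence is due to Valabrega \cite[Proposition 7]{Val1}, \cite[Theorem 9]{Val2}. For the rest, see \cite[Sections 2.1 and 2.2]{JN17}, in particular 2.2.3--2.2.5. The reason for (2) is that $B$ is a localisation of the completion of a finitely generated $R$-subalgebra of some $A[1/s]$, and completion of excellent rings is flat and preserves reducedness \cite[7.8.3 (v)]{EGA}.

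We call a point of a pseudorigid space \emph{maximal} if it arises as in (3) in some pseudoaffinoid open subset. These points are only needed to state the hypotheses of Theorem \ref{main}.

\begin{defn}\label{hyp}
A pseudorigid space $X$ is \emph{normal} if $\widehat{\oh}_{X,x}$ is normal for all maximal points $x$. A subset $Z\subseteq X$ is \emph{Zariski closed} if it is the vanishing locus of a coherent ideal $\mathcal{I}$. We write $\codim_X Z\geq r$ if $\mathcal{I}_x\widehat{\oh}_{X,x}$ has height at least $r$ at every maximal point $x\in Z$.\footnote{The definition printed in \cite[Section 3]{Lou} takes a supremum of local heights. The lower bound has to hold at every point, and this is how it is used there. Otherwise the disjoint union of a line and a point in the bidisc would contradict the second Hebbarkeitssatz.}
\end{defn}

Given $A$ and $R$, we fix a topologically nilpotent unit $t$ of $A$ lying in $R$ and set
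$$\nm{a}=\inf\{2^{-k}: k\in\ZZ,\ a\in t^kR\}.$$
This is a complete submultiplicative ultrametric norm defining the topology of $A$. Its nonzero values are powers of $2$, and $\nm{ta}=\nm{a}/2$. On $A\langle Y\rangle$ and $A/I$ we always use the same $t$ and the rings of definition in Proposition \ref{facts} (1). Thus $A\langle Y\rangle$ carries the Gauß norm, $A/I$ carries the residue norm, and \emph{every element of $A/I$ has a lift of the same norm}.

\begin{lem}\label{constants}
Let $A$ be a pseudoaffinoid algebra.
\begin{enumerate}
\item If $g\in A$ is a nonzerodivisor, there is $c\in\NN$ with $\nm{a}\leq 2^c\nm{ga}$ for all $a\in A$.
\item If $A$ is reduced, there is $d\in\NN$ with $\nm{a}^2\leq 2^d\nm{a^2}$ for all $a\in A$.
\end{enumerate}
\end{lem}

\begin{proof}
The ideal $gA\cap R$ of $R$ is finitely generated, so $t^c(gA\cap R)\subseteq gR$ for some $c$. Hence $ga\in t^kR$ implies $a\in t^{k-c}R$, which is (1).

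If $A$ is reduced, the normalisation of the reduced excellent ring $R$ is finite over $R$ by \cite[7.8.3 (vi)]{EGA}. So the integral closure of $R$ in $A=R[1/t]$ lies in $t^{-e}R$ for some $e\in\NN$. Given $a\neq 0$, take the largest $k\in\ZZ$ with $a^2\in t^{2k}R$. Then $2^{-2k}\leq 2\nm{a^2}$, and $t^{-k}a$ is integral over $R$. Therefore $\nm{a}^2\leq 2^{2e-2k}\leq 2^{2e+1}\nm{a^2}$.
\end{proof}

\section{Laurent domains}

In this section, we compare the domains exhausting the complement of a divisor with their limit. Let $A$ be pseudoaffinoid, $X=\spa A$ and $g\in A$. As $t$ is a topologically nilpotent unit, $X\setminus V(g)$ is the increasing union of the rational subsets $U_n=\{\abs{t^n}\leq\abs{g}\}$. Their rings of functions are
$$A_n=A\langle t^n/g\rangle=A\langle Y\rangle/(gY-t^n).$$
This construction commutes with quotients. Indeed, for an ideal $I\subseteq A$, the closed ideal $IA\langle Y\rangle$ consists of all series with coefficients in $I$, so
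\begin{equation}\label{quot}
A\langle t^n/g\rangle/IA\langle t^n/g\rangle=(A/I)\langle t^n/g\rangle .
\end{equation}
The norms agree as well, since both are defined by the image of $R\langle Y\rangle$.

Assume from now on that $g$ is a nonzerodivisor, and let $c$ be as in Lemma \ref{constants} (1). Put $A_\infty=A\langle Y\rangle/(gY)$. For $P\in A\langle Y\rangle$ and $n\in\NN\cup\{\infty\}$, let $\nm{P}_n$ be the norm of the image of $P$ in $A_n$. The ideal $(gY)$ consists of the series with no constant term and with all coefficients in $gA$. Hence
\begin{equation}\label{limitnorm}
\Big\lVert\sum_{i\geq 0}a_iY^i\Big\rVert_\infty=\max\Big\{\nm{a_0},\ \max_{i\geq 1}\nm{a_i}_{A/gA}\Big\}.
\end{equation}

\begin{prop}[Comparison]\label{comp}
Let $n>c$ be an integer and $P\in A\langle Y\rangle$. If one of the numbers $\nm{P}_n$ and $\nm{P}_\infty$ is greater than $2^{c-n}\nm{P}$, then they are equal.
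\end{prop}

\begin{proof}
Put $\varepsilon=2^{c-n}<1$, $F_n=gY-t^n$ and $F_\infty=gY$. By the choice of $c$, every $Q\in A\langle Y\rangle$ satisfies
$$\nm{F_nQ-F_\infty Q}=2^{-n}\nm{Q}\leq\varepsilon\nm{F_\infty Q},$$
and in particular $\nm{F_nQ}=\nm{F_\infty Q}$. Let $\{i,j\}=\{n,\infty\}$ and choose $Q$ with $\nm{P-F_iQ}=\nm{P}_i$. As $\nm{P}_i\leq\nm{P}$, we have $\nm{F_iQ}\leq\nm{P}$, and so
$$\nm{P}_j\leq\nm{P-F_jQ}\leq\max\{\nm{P}_i,\ \varepsilon\nm{P}\}.$$
By symmetry, $\max\{\nm{P}_n,\varepsilon\nm{P}\}=\max\{\nm{P}_\infty,\varepsilon\nm{P}\}$, which is the claim.
\end{proof}

\begin{cor}\label{isometry}
With the notation above, the following hold.
\begin{enumerate}
\item For $n>c$, the map $A\to A_n$ is isometric. We may thus regard $A$ as a closed subring of $A_n$, and $A^\circ=A\cap A_n^\circ$.
\item A function $f$ on $X\setminus V(g)$ comes from $A$ if $f|_{U_n}\in A$ for all large $n$.
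\item For every open $W\subseteq X$, the map $\oh_X(W)\to\oh_X(W\setminus V(g))$ is injective.
\end{enumerate}
\end{cor}

\begin{proof}
A constant series $a$ has $\nm{a}_\infty=\nm{a}$, so (1) follows from the proposition. In (2), the elements $f|_{U_n}\in A$ are all equal by (1). Part (3) can be checked on rational subsets $\spa B\subseteq W$. By flatness $g$ is a nonzerodivisor of $B$, so (1) applies to $B$.
\end{proof}

\section{Hebbarkeitssätze}

We now prove Theorem \ref{main}. Since $\oh_X$ and $\oh_X^+$ are sheaves, it suffices to do so for the members of a basis of open subsets of $X$. On a pseudoaffinoid open subset $\spa A$, the coherent ideal defining $Z$ comes from an ideal $I\subseteq A$. For a noetherian local ring, normality descends from the completion, and completion preserves heights of ideals. So Proposition \ref{facts} (3) shows that $A$ is normal, and that $\hgt I\geq r$ if $\codim_XZ\geq r$. Passing to connected components, we may assume in the proofs of both Hebbarkeitssätze that
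\begin{center}
$X=\spa A$ for a normal pseudoaffinoid domain $A$, and $Z=V(I)$ with $\hgt I\geq 1$, resp.\ $\geq 2$.
\end{center}
Injectivity then follows from Corollary \ref{isometry} (3), applied to any nonzero $g\in I$, and only the existence of extensions remains. It rests on two lemmata, neither of which needs normality.

\begin{lem}[Holomorphic Extension]\label{hol}
Let $A$ be pseudoaffinoid and $X=\spa A$. Let $g,h\in A$ be such that $g$ is a nonzerodivisor of $A$ and $h$ is a nonzerodivisor of $A/gA$. Then every $f\in\oh_X(X\setminus V(g,h))$ agrees on $X\setminus V(g)$ with an element of $A$.
\end{lem}

\begin{proof}
Let $B=A\langle t^m/h\rangle$. By \eqref{quot} and Corollary \ref{isometry} (1), applied to $A/gA$ and $h$, we can fix $m$ so large that $A/gA\to B/gB$ is isometric. By flatness, $g$ is a nonzerodivisor of $B$. Choose a constant $c$ for $g$ which works in both $A$ and $B$, and let $n>c$. By Corollary \ref{isometry} (2), it suffices to show that $f|_{U_n}\in A$.

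Suppose not. Then the distance $\delta$ from $f|_{U_n}$ to the closed subring $A\subseteq A_n$ is positive, and it is attained because nonzero norms are powers of $2$. After subtracting an element of $A$ from $f$, we may therefore represent $f|_{U_n}$ by a series $P\in A\langle Y\rangle$ with $\nm{P}=\nm{P}_n=\delta$. Subtracting the constant term of $P$ from both $P$ and $f$ does not increase $\nm{P}$, and cannot make $\nm{P}_n$ smaller than $\delta$. So we may also assume that $P=\sum_{i\geq 1}a_iY^i$. Proposition \ref{comp} and \eqref{limitnorm} now give
$$\delta=\nm{P}_\infty=\max_{i\geq 1}\nm{a_i}_{A/gA}=\max_{i\geq 1}\nm{a_i}_{B/gB}.$$

As $\spa B$ does not meet $V(h)$, the function $f$ restricts to an element $b\in B$. Consider $Q=P-b\in B\langle Y\rangle$. By \eqref{limitnorm} over $B$, and since $A\to B$ does not increase norms,
$$\nm{Q}_\infty=\max\{\nm{b},\delta\}\geq\nm{Q}.$$
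Proposition \ref{comp} over $B$ yields $\nm{Q}_n=\nm{Q}_\infty\geq\delta>0$. But the image of $Q$ in $B_n=\oh_X(U_n\cap\spa B)$ is $f-f=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of the second Hebbarkeitssatz]
Choose a nonzero $g\in I$. As $A$ is normal, the associated primes of $A/gA$ have height $1$, so none of them contains $I$. By prime avoidance, some $h\in I$ is a nonzerodivisor of $A/gA$. Since $Z\subseteq V(g,h)$, Lemma \ref{hol} shows that any $f\in\oh_X(X\setminus Z)$ agrees with some $a\in A$ on $X\setminus V(g)$. By Corollary \ref{isometry} (3), they agree on $X\setminus Z$.
\end{proof}

\begin{lem}[Powerbounded Extension]\label{bdd}
Let $A$ be a reduced pseudoaffinoid algebra and $X=\spa A$. Let $g\in A$ be a nonzerodivisor such that $A/gA$ is reduced. Then every $f\in\oh_X^+(X\setminus V(g))$ is the restriction of an element of $A$.
\end{lem}

\begin{proof}
The homomorphism $P\mapsto(P(0),P\bmod g)$ embeds $A_\infty$ in $A\times(A/gA)\langle Y\rangle$, so $A_\infty$ is reduced. Let $d$ be the constant of Lemma \ref{constants} (2) for $A_\infty$. We claim that
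\begin{equation}\label{cauchy}
\nm{u}\leq 2^d\qquad\text{for all } n>c+d \text{ and all } u\in A_n^\circ .
\end{equation}
Let $u$ be any nonzero element of $A_n$, and lift it to $P\in A\langle Y\rangle$ with $\nm{P}=\nm{u}$. Proposition \ref{comp} gives $\nm{P}_\infty=\nm{P}$, and hence
$$\nm{P^2}_\infty\geq 2^{-d}\nm{P}^2>2^{c-n}\nm{P^2}.$$
So the proposition also applies to $P^2$, and gives $\nm{u^2}=\nm{P^2}_\infty\geq 2^{-d}\nm{u}^2$. By iteration, $2^{-d}\nm{u^{2^k}}\geq(2^{-d}\nm{u})^{2^k}$ for all $k$. Thus $u$ is not powerbounded if $\nm{u}>2^d$, which proves \eqref{cauchy}.

Now let $n\geq m>c+d$. By \eqref{cauchy}, we can write $f|_{U_n}=\sum_{i\geq 0}a_{n,i}(t^n/g)^i$ with $a_{n,i}\in A$ of norm at most $2^d$. Restricting to $U_m$, we find that
$$f|_{U_m}-a_{n,0}=\sum_{i\geq 1}a_{n,i}\,t^{(n-m)i}\,(t^m/g)^i$$
has norm at most $2^{d+m-n}$ in $A_m$. Letting $n\to\infty$ shows that $f|_{U_m}$ lies in the closed subring $A$ of $A_m$. We conclude by Corollary \ref{isometry} (2).
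\end{proof}

\begin{proof}[Proof of the first Hebbarkeitssatz]
We may assume that the nonzero ideal $I$ is radical. Let $H$ be the set of those $h\in A$ for which $hI\subseteq gA$ for some nonzero $g\in I$, and let $J$ be the ideal generated by $H$. Note that $I\subseteq H$, so $V(J)\subseteq Z$. If $\pf$ is a prime of height at most $1$, then $A_\pf$ is a field or a discrete valuation ring, so $IA_\pf$ is generated by a single element of $I$. Clearing denominators gives an element of $H$ outside $\pf$. Hence $\hgt J\geq 2$.

The set $X\setminus V(J)$ is the union of the rational subsets $\spa B$ with $B=A\langle t^m/h\rangle$, $h\in H$ and $m\in\NN$. As $h$ is a unit of $B$, we have $IB=gB$ for some nonzero $g\in I$. By Proposition \ref{facts} (2) and \eqref{quot}, $g$ is a nonzerodivisor of $B$, and both $B$ and $B/gB=(A/I)\langle t^m/h\rangle$ are reduced.

Let $f\in\oh_X^+(X\setminus Z)$. Lemma \ref{bdd} extends $f$ over each $\spa B$. By Corollary \ref{isometry} (3) these extensions agree on overlaps, so they define a function on $X\setminus V(J)$. The second Hebbarkeitssatz, applied to $J$, extends it to an element $a\in A$. Finally, take any nonzero $g\in I$. The image of $a$ in $A\langle t^n/g\rangle$ is a restriction of $f$, hence powerbounded. For large $n$, Corollary \ref{isometry} (1) gives $a\in A^\circ=\oh_X^+(X)$.
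\end{proof}

\begin{rem}
The same proof gives the theorems of Bartenwerfer and Lütkebohmert over any complete, nontrivially valued nonarchimedean field. For an affinoid algebra $A$, define the norm as before from a ring of definition $R$ and a pseudouniformiser $t$. The ring $R$ need no longer be noetherian, but the assertions of Proposition \ref{facts} about ideals, rational subsets and stalks remain true, cf.\ \cite[6.1.1 and 7.3.2]{BGR}. Finiteness properties of $R$ entered our arguments only through Lemma \ref{constants}. Part (1) of that lemma now follows from the open mapping theorem, as $gA$ is closed. For part (2) it suffices that $A^\circ\subseteq t^{-e}R$ for some $e$ when $A$ is reduced, which is \cite[6.2.4, Theorem 1]{BGR}.
\end{rem}

\end{document}
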